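\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{note}[teo]{Remark}
\newtheorem{exem}[teo]{Example}

\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Volume-Type Phase Transition\\[4pt] on the Renewal Shift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.8cm
\begin{quote}
{\small \textbf{Abstract.} Beltr\'an, Bissacot and Endo proved that, on the renewal shift, a single critical temperature separates the finite eigenmeasures of the Ruelle operator from the infinite ones, and that infinite ones occur only if the potential has infinite first variation. We give a short proof of this theorem, including the formula for the critical point. The main step is the inequality $a^t+b^t<(a+b)^t$, applied to the eigenfunction equation. It replaces the use of equilibrium measures, ergodic optimization, cohomological rigidity and the regularity of the pressure.}
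\end{quote}

\section{Introduction}

The states of a lattice system in equilibrium are described by \emph{DLR measures}. In one dimension these are usually obtained as eigenmeasures of the Ruelle operator, also called \emph{conformal measures}. For countable Markov shifts, O. Sarig \cite{Sa1,Sa2} constructed an eigenmeasure for every sufficiently regular recurrent potential. This measure is finite on cylinders, but its total mass may be infinite.

On the renewal shift, Sarig \cite{Sa3} showed that a weakly H\"older potential $\phi$ which is bounded above has a critical value $\beta_c$, with $\beta\phi$ positive recurrent below $\beta_c$ and transient above it. E. Beltr\'an, R. Bissacot and E. Endo \cite[Theorem 30]{BBE} found a second critical value $\tilde\beta_c\in(0,\beta_c]$: the eigenmeasure of $\beta\phi$ is finite for $\beta<\tilde\beta_c$ and infinite for $\tilde\beta_c<\beta<\beta_c$. They called this a \emph{volume-type phase transition}. They also gave a formula for $\tilde\beta_c$ and proved that $\tilde\beta_c=\beta_c$ when $\Var_1\phi<\infty$. Our purpose is to give a simpler proof of their theorem.

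The argument of \cite{BBE}, the only earlier one we know, has three parts. The first is a root test, which decides finiteness by comparing $P_G(\beta\phi)/\beta$ with a constant, where $P_G$ is the Gurevich pressure. We keep this part. The second and hardest is the strict monotonicity of $P_G(\beta\phi)/\beta$ on $(0,\beta_c)$. In \cite[Proposition 29]{BBE} it is deduced from the existence and uniqueness of equilibrium measures, the formula for the derivative of the pressure, G. Iommi's theorem on maximizing measures \cite{Io}, Sarig's Discriminant Theorem \cite{Sa3}, and the cohomological rigidity of potentials sharing an equilibrium measure. The third part treats $\Var_1\phi<\infty$ and uses the Discriminant Theorem again.

We obtain the monotonicity by raising the eigenfunction of $\beta\phi$ to a power $t>1$. If we had $P_G(t\beta\phi)\ge tP_G(\beta\phi)$, this power would be strictly superharmonic for $t\beta\phi$, and recurrence forbids such functions. For the third part we apply the eigenmeasure equation to one cylinder. Apart from Poincar\'e recurrence, we quote only the two theorems of Sarig which define the eigenmeasure and $\beta_c$, and which are therefore already needed to state the result.

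The ingredients have classical counterparts. The inequality $\rho(M^{(t)})\le\rho(M)^t$ for the spectral radius of the entrywise power of a nonnegative matrix is well known, see \cite{KO,DP}. So is the fact that subinvariant vectors of a recurrent matrix are invariant \cite{VJ}. Finiteness for $\Var_1\phi<\infty$ comes from the ``big preimages'' half of the BIP property of \cite{Sa4}, which the renewal shift does satisfy.

Section 2 fixes the notation and states Sarig's theorems. Section 3 relates eigenmeasures to DLR measures, with direct proofs of Theorems 17 and 20 of \cite{BBE}. The main theorem is proved in Section 4, independently of Section 3.

\section{Preliminaries and previous results}

Let $A$ be an $\mathbb N\times\mathbb N$ matrix with entries in $\{0,1\}$ and a nonzero entry in each row and each column. The \emph{Markov shift} $\Sigma_A$ consists of the sequences $x=(x_0,x_1,\ldots)$ with $A(x_i,x_{i+1})=1$ for all $i$. We write $\sigma$ for the left shift, $[a_0,\ldots,a_{n-1}]$ for the cylinder of sequences beginning with $a_0,\ldots,a_{n-1}$, and $\mathcal B$ for the Borel $\sigma$-algebra.

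\begin{defi}
The \emph{renewal shift} is the Markov shift whose allowed transitions are $1\to n$ and $n+1\to n$, for $n\ge1$.
\end{defi}

This shift is topologically mixing, and each of its points $x$ has exactly two preimages, $(1,x)$ and $(x_0+1,x)$.

Given a potential $\phi:\Sigma_A\to\mathbb R$, put $\phi_n:=\sum_{i=0}^{n-1}\phi\circ\sigma^i$, and let $\Var_n\phi$ be the supremum of $|\phi(x)-\phi(y)|$ over the pairs $x,y$ in a common cylinder of length $n$. We call $\phi$ \emph{weakly H\"older} if $\Var_n\phi\le H\theta^n$ for some $H>0$, $\theta\in(0,1)$ and all $n\ge2$. Then $\Var_1\phi$ may be infinite, but
\begin{equation}\label{dist}
\Var_{n+1}\phi_n\le D:=\sum_{k\ge2}\Var_k\phi<\infty\qquad\text{for all }n.
\end{equation}

The \emph{Ruelle operator} is $L_\phi f(x):=\sum_{\sigma y=x}e^{\phi(y)}f(y)$.

\begin{defi}
Let $\lambda>0$. A $\sigma$-finite measure $\nu$ is \emph{$(\phi,\lambda)$-conformal} if $\int L_\phi f\dd\nu=\lambda\int f\dd\nu$ for all measurable $f\ge0$. If $\nu$ is also nonzero and finite on cylinders, we call it an \emph{eigenmeasure} of $\phi$ with eigenvalue $\lambda$.
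\end{defi}

Since $g\,L_\phi^nf=L_\phi^n(f\cdot g\circ\sigma^n)$, a conformal measure satisfies
\begin{equation}\label{dual}
\int g\,L_\phi^nf\dd\nu=\lambda^n\int f\cdot g\circ\sigma^n\dd\nu\qquad\text{for all measurable }f,g\ge0\text{ and }n\ge0.
\end{equation}

For a weakly H\"older potential on a topologically mixing shift, the \emph{Gurevich pressure} \cite{Sa1} is
\[
P_G(\phi):=\lim_{n\to\infty}\frac1n\log Z_n(\phi),\qquad\text{where}\quad Z_n(\phi):=\sum_{\sigma^nx=x,\ x_0=1}e^{\phi_n(x)}.
\]
When $P_G(\phi)<\infty$, the potential is \emph{recurrent} if $\sum_ne^{-nP_G(\phi)}Z_n(\phi)=\infty$, and \emph{transient} otherwise. On the renewal shift $Z_n$ has $2^{n-1}$ terms, so $P_G(\phi)\le\log2+\sup\phi$.

\begin{teo}[Generalized Ruelle--Perron--Frobenius Theorem, \cite{Sa2,Sa3}]\label{RPF}
Let $\phi$ be a recurrent weakly H\"older potential with $P_G(\phi)<\infty$ on a topologically mixing Markov shift. Then there is a continuous $h:\Sigma_A\to(0,\infty)$ with $L_\phi h=e^{P_G(\phi)}h$, and $\phi$ has a conservative eigenmeasure $\nu$ with eigenvalue $e^{P_G(\phi)}$.
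\end{teo}

We use conservativity in the form of Poincar\'e recurrence \cite[Section 1.1]{Aar}: for each $C\in\mathcal B$, $\nu$-almost every point of $C$ returns to $C$ infinitely often.

\begin{teo}[\cite{Sa3}]\label{betac}
Let $\phi$ be a weakly H\"older potential on the renewal shift with $\sup\phi<\infty$. There is $\beta_c\in(0,\infty]$ such that $\beta\phi$ is recurrent for $0<\beta<\beta_c$ and transient for $\beta>\beta_c$.
\end{teo}

Sarig also proves positive recurrence and analyticity of the pressure on $(0,\beta_c)$. We need neither.

\section{Conformal measures and infinite DLR measures}

In this section $\Sigma_A$ is any Markov shift and $\phi$ is any measurable potential. The calculations are the usual ones for probability measures over a finite alphabet, compare \cite{CLS}.

\begin{defi}[\cite{BBE}]
A measure $\nu$ is \emph{$\phi$-DLR} if, for each $n\ge1$, it is $\sigma$-finite on $\sigma^{-n}\mathcal B$ and every cylinder $C$ of length $n$ satisfies
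\begin{equation}\label{DLR}
\mathbb E_\nu(\one_C\mid\sigma^{-n}\mathcal B)=\frac{L_\phi^n\one_C}{L_\phi^n\one}\circ\sigma^n\qquad\nu\text{-a.e.}
\end{equation}
\end{defi}

\begin{prop}[{\cite[Theorems 17 and 20]{BBE}}]\label{confDLR}
Let $\lambda>0$.
\begin{itemize}
\item[i)] A $(\phi,\lambda)$-conformal measure $\nu$ with $\nu(\sigma^{-n}[a])<\infty$ for all $n$ and $a$ is $\phi$-DLR.
\item[ii)] A shift-invariant $\phi$-DLR measure $\nu$ is $(\phi,\lambda)$-conformal exactly when $L_\phi\one=\lambda$ $\nu$-a.e.
\end{itemize}
\end{prop}

\begin{proof}
For conformal $\nu$, Equation \eqref{dual} with $f=\one$ says that
\begin{equation}\label{push}
\nu\circ\sigma^{-n}=\lambda^{-n}(L_\phi^n\one)\,\nu.
\end{equation}
Under the hypothesis of i), $L_\phi^n\one$ is therefore finite a.e. By \eqref{push} and \eqref{dual}, for all measurable $g\ge0$,
\[
\int\Big(g\,\frac{L_\phi^n\one_C}{L_\phi^n\one}\Big)\circ\sigma^n\dd\nu=\lambda^{-n}\int g\,L_\phi^n\one_C\dd\nu=\int_Cg\circ\sigma^n\dd\nu,
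\]
which is \eqref{DLR}.

In ii), if $\nu$ is conformal, then invariance and \eqref{push} give $L_\phi\one=\lambda$ a.e. Conversely, assume $L_\phi\one=\lambda$ a.e. and let $f=\one_{[a]}\cdot g\circ\sigma$ with $g\ge0$. By \eqref{DLR} and invariance,
\[
\int f\dd\nu=\int g\,\frac{L_\phi\one_{[a]}}{L_\phi\one}\dd\nu=\lambda^{-1}\int L_\phi f\dd\nu.
\]
Every measurable $f\ge0$ is a sum over $a$ of functions of this form.
\end{proof}

On the renewal shift, $\sigma^{-n}[a]$ is a union of $2^n$ cylinders. Thus all the eigenmeasures below, finite or not, are DLR measures.

\section{The volume-type phase transition for the renewal shift}

From here on $\Sigma_A$ is the renewal shift, and
\[
\psi(\beta):=\frac{P_G(\beta\phi)}{\beta},\qquad\beta>0.
\]

\begin{prop}\label{mono}
Let $\phi$ be weakly H\"older with $\sup\phi<\infty$. Then $\psi$ is strictly decreasing on $(0,\beta_c)$, and $\psi(\beta)\to\infty$ as $\beta\to0^+$.
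\end{prop}

\begin{proof}
Suppose that $0<\beta<t\beta<\beta_c$ and $P_G(t\beta\phi)\ge tP_G(\beta\phi)$. From Theorem \ref{RPF}, take the eigenfunction $h$ of $\beta\phi$ and the conservative eigenmeasure $\nu$ of $t\beta\phi$. Put $f:=h^t$ and $L:=e^{-P_G(t\beta\phi)}L_{t\beta\phi}$. Since $t>1$ and every $x$ has two preimages,
\[
L_{t\beta\phi}f(x)=\sum_{\sigma y=x}\big(e^{\beta\phi(y)}h(y)\big)^t<\Big(\sum_{\sigma y=x}e^{\beta\phi(y)}h(y)\Big)^t=e^{tP_G(\beta\phi)}f(x).
\]
Hence $u:=f-Lf$ is positive everywhere, and $\sum_{n=0}^{N-1}L^nu=f-L^Nf\le f$ for all $N$. Choose a set $C$ with $0<\nu(C)<\infty$ on which $f$ is bounded. By \eqref{dual},
\[
\int u\sum_{n\ge0}\one_C\circ\sigma^n\dd\nu=\sum_{n\ge0}\int_CL^nu\dd\nu\le\int_Cf\dd\nu<\infty.
\]
But by Poincar\'e recurrence the first integrand is infinite almost everywhere on $C$. This contradiction proves $\psi(t\beta)<\psi(\beta)$.

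For the limit, let $K$ bound $|\phi|$ on the compact set $\Sigma_A\cap\{1,2\}^{\mathbb N\cup\{0\}}$. Concatenating $n$ blocks, each equal to $(1,1)$ or $(1,2)$, gives $2^n$ points of this set with $\sigma^{2n}x=x$ and $x_0=1$. So $Z_{2n}(\beta\phi)\ge2^ne^{-2n\beta K}$, and $\psi(\beta)\ge\frac{\log2}{2\beta}-K$.
\end{proof}

Let $z_n$ be the periodic point $(\overline{n,n-1,\ldots,1})$, and define
\[
s:=\limsup_{n\to\infty}\frac{\phi_{n-1}(z_n)}{n}\in[-\infty,\sup\phi].
\]

\begin{teo}[{\cite[Theorem 30]{BBE}}]\label{main}
Let $\phi$ be a weakly H\"older potential on the renewal shift with $\sup\phi<\infty$. For $\beta\in(0,\beta_c)$, let $\nu_\beta$ be any eigenmeasure of $\beta\phi$ with eigenvalue $e^{P_G(\beta\phi)}$. Then
\begin{equation}\label{formula}
\tilde\beta_c:=\sup\Big\{\beta\in(0,\beta_c):\ s<\frac{P_G(\beta\phi)}{\beta}\Big\}
\end{equation}
lies in $(0,\beta_c]$, and $\nu_\beta$ is finite for $0<\beta<\tilde\beta_c$ and infinite for $\tilde\beta_c<\beta<\beta_c$. If $\Var_1\phi<\infty$, or merely $\inf_{[1]}\phi>-\infty$, then every $\nu_\beta$ is finite, so that $\tilde\beta_c=\beta_c$.
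\end{teo}

\begin{proof}
We have $[n]=[n,n-1,\ldots,1]$, a cylinder of length $n$ containing $z_n$. By conformality and \eqref{dist}, there are $\varepsilon_n\in[-D,D]$ such that
\begin{equation}\label{mass}
e^{(n-1)P_G(\beta\phi)}\,\nu_\beta([n])=\int_{[1]}e^{\beta\phi_{n-1}(n,\ldots,2,x)}\dd\nu_\beta(x)=e^{\beta(\phi_{n-1}(z_n)+\varepsilon_n)}\,\nu_\beta([1]).
\end{equation}
As $\nu_\beta\ne0$, this forces $\nu_\beta([1])>0$, and so $\limsup_n\nu_\beta([n])^{1/n}=e^{\beta(s-\psi(\beta))}$. By the root test, $\nu_\beta(\Sigma_A)=\sum_n\nu_\beta([n])$ is finite if $\psi(\beta)>s$ and infinite if $\psi(\beta)<s$.

Now apply Proposition \ref{mono}. Since $s<\infty=\psi(0^+)$, the set in \eqref{formula} is nonempty. Since $\psi$ is strictly decreasing, $\psi>s$ on $(0,\tilde\beta_c)$ and $\psi<s$ on $(\tilde\beta_c,\beta_c)$. This proves the first assertion.

Finally, the symbol $1$ may precede any point, so
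\begin{equation}\label{var1}
e^{P_G(\beta\phi)}\,\nu_\beta([1])=\int_{\Sigma_A}e^{\beta\phi(1,x)}\dd\nu_\beta(x)\ge e^{\beta\inf_{[1]}\phi}\,\nu_\beta(\Sigma_A).
\end{equation}
Hence $\nu_\beta$ is finite whenever $\inf_{[1]}\phi>-\infty$, and in particular whenever $\Var_1\phi<\infty$.
\end{proof}

\begin{note}
Formula \eqref{formula} is the one in \cite{BBE}, where $\phi_{n-1}(z_n)$ is written as $\sum_{j=2}^n\phi(\gamma_j^n)$ with $\gamma_j^n=\sigma^{n-j}z_n$. There the supremum also admits $\beta=\beta_c$. This does not change its value, because $Z_n(t\beta\phi)\le Z_n(\beta\phi)^t$ for $t\ge1$, so $\psi$ is non-increasing on all of $(0,\infty)$.
\end{note}

\begin{note}
Nothing is lost by prescribing the eigenvalue. Let $\beta>0$ be arbitrary, and let $\nu$ be an eigenmeasure of $\beta\phi$ with eigenvalue $\lambda$. As in \eqref{mass}, $\nu([1])>0$. By \eqref{dual} and \eqref{dist}, the numbers $\lambda^{-n}Z_n(\beta\phi)$ agree with $\nu([1]\cap\sigma^{-n}[1])/\nu([1])$ up to a factor $e^{\pm\beta D}$. Thus they are bounded, and their sum diverges because every orbit visits $[1]$ infinitely often. It follows that $\lambda=e^{P_G(\beta\phi)}$ and that $\beta\phi$ is recurrent. In particular, when $\Var_1\phi<\infty$, inequality \eqref{var1} shows that all eigenmeasures are finite, at every temperature.
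\end{note}

The next example shows that both behaviors are possible at the critical point. The case $\alpha=0$ is \cite[Example 12]{BBE}.

\begin{exem}
Let $\alpha\ge0$ and $\phi(x)=x_0-x_1-\alpha\log(x_0/x_1)$. This potential is bounded above, has $D=0$, and sums to zero over each periodic orbit. So $Z_n(\beta\phi)=2^{n-1}$, $P_G(\beta\phi)=\log2$ and $\beta_c=\infty$. Also $s=1$, whence $\tilde\beta_c=\log2$. At $\beta=\log2$, Equation \eqref{mass} reads $\nu_\beta([n])=n^{-\alpha\log2}\nu_\beta([1])$. The critical eigenmeasure is therefore finite exactly when $\alpha\log2>1$.
\end{exem}

\section{Concluding remarks}

H\"older regularity entered the proof only through the continuity of $\phi$, the bound $\sup_n\Var_{n+1}\phi_n<\infty$, and Theorems \ref{RPF} and \ref{betac}. Potentials with the Walters property are continuous and satisfy this bound, and Theorem \ref{RPF} holds for them \cite{Sa5}. So Theorem \ref{main} remains true, with the same proof, for Walters potentials which are bounded above, if $(0,\beta_c)$ is replaced by any interval $(0,\beta_0)$ on which $\beta\phi$ is recurrent.

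The identity $[n]=[n,n-1,\ldots,1]$ is what makes the threshold $s$ independent of $\beta$. On other shifts the mass of a state need not be governed by a single orbit segment, and our argument gives no general criterion for a unique volume-type transition.

\end{document}
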